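\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathbf{e}}

\title{An elementary proof of the lower large deviations\\ for local mass of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\"Oz found the exponential rate of the probability that a dyadic branching Brownian motion in $\R^d$ has too few particles in a ball moving at constant speed. We give a short proof of this theorem for the whole range of parameters. The upper bound comes from two applications of one inequality, which compares the process with a single Brownian particle and follows from the inequality of arithmetic and geometric means. No limit theorem for branching processes is used, and neither a bootstrap nor a second moment estimate is needed. \"Oz's companion theorem on the mass outside an expanding ball follows in a few more lines.

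\medskip
\noindent\emph{Keywords:} Branching Brownian motion, Large deviations, Local mass

\noindent\emph{2020 MSC:} 60J80, 60F10
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the local mass of a branching Brownian motion (BBM) in $\R^d$, that is, the number of its particles in a bounded window. If the window moves more slowly than the process spreads, the local mass typically grows exponentially. \"Oz \cite{Oz} computed the decay rate of the probability that it grows with too small an exponent. We give a simpler proof of that result (Theorem~\ref{thm1}), and then of its analogue for the mass outside a growing ball (Theorem~\ref{thm2}). We first describe the model and the earlier proofs.

\subsection{Formulation of the problem}

Fix $\beta>0$. In a strictly dyadic BBM, each particle moves as a standard Brownian motion in $\R^d$ during an exponential lifetime of rate $\beta$, and is then replaced by two particles at its final position. All motions and lifetimes are independent. We write $Z_t(A)$ for the number of particles in a Borel set $A$ at time $t$, and $N_t=Z_t(\R^d)$, taken right-continuous. Under $P_x$ the process starts from one particle at $x$, and $P=P_0$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $|A|$ is the Lebesgue measure of $A$.

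Given a ball $B$, a unit vector $\ev$ and $0\le\theta<1$, put
$$B_t=B+\theta\sqrt{2\beta}\,t\,\ev .$$
The mean of $Z_t(B_t)$ is $\exp[\beta(1-\theta^2)t+o(t)]$. The problem is to find the exponential order of
$$P\big(Z_t(B_t)<e^{\beta at}\big),\qquad 0\le a<1-\theta^2 .$$

\subsection{History}

The strong law of large numbers for the local mass is due to Watanabe \cite{W} for fixed sets and to Biggins \cite{B92} for moving sets. It gives $t^{-1}\log Z_t(B_t)\to\beta(1-\theta^2)$ almost surely.

Derrida and Shi \cite{DS} found the lower deviations of the rightmost particle in one dimension, which corresponds to $a=0$ with a half-line in place of the ball. Their upper bound combines the integral form of the F-KPP equation with an earlier tail estimate for the maximum. Finer results on this event are in \cite{CHM}.

The problem above was solved in \cite{Oz}. There the upper bound starts from Biggins' strong law, which is first upgraded to an exponential bound with an unspecified rate. To sharpen the rate, one considers the time at which the population exceeds $\lfloor t\rfloor$, conditions on its position in a grid, estimates each term, and refines the grid. The extension to shrinking balls in \cite{Oz2} uses the result of \cite{Oz} as an input. Zhang \cite{Zh} treated half-lines for branching random walks. His argument does without the intermediate exponential bound, but keeps the grid and relies on Biggins' almost sure growth theorem \cite{B77}.

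\subsection{Motivation}

Each of these upper bounds imports a theorem saying that the process typically does populate the target set. Our aim is a proof that imports no such result. Apart from the branching Markov property, we use only that $N_t$ is geometric and that the position of each particle is Gaussian. Two observations make this possible.

First, it is enough to know that a well placed particle fills the target with probability $e^{-o(t)}$, because we can afford to wait for $e^{o(t)}$ particles. This weak estimate follows from a linear recursion for one sequence of numbers (Lemma~\ref{lem2}). It replaces both the strong law and the intermediate exponential bound.

Second, the comparison with a single Brownian motion $X$ that produces the recursion (Lemma~\ref{lem1}) also holds at the random time $\tau$ when the population becomes large. The costs of delaying the branching and of moving away from the target then combine into the single variable $\beta\tau+|X_\tau|^2/(2\tau)$. One exponential moment of this variable replaces the conditioning on a grid.

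Several ideas are borrowed. The strategy for the lower bound is that of \cite{DS,Oz}; we only verify it with Markov's inequality instead of a limit theorem. Waiting until the population passes a subexponential threshold comes from \cite{Oz}, and earlier from \cite{EdH,OCE}. Averaging over the particles given the genealogy is standard, and is used for heavy-tailed walks in \cite{Zh}. At deterministic times, Lemma~\ref{lem1} is a comparison of a familiar kind, between the solution of the F-KPP equation \cite{McK} and the result of running its reaction and diffusion parts one after the other. Following particles along a straight line in blocks of time, as in Lemma~\ref{lem2}, is the idea behind the classical embedded Galton--Watson argument (see \cite{B77}).

\medskip
\noindent\textbf{Outline:} Section~\ref{results} states the two theorems, and Section~\ref{prep} proves the two lemmas. Theorem~\ref{thm1} is proved in Section~\ref{proof1} and Theorem~\ref{thm2} in Section~\ref{proof2}.

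\section{Results}\label{results}

For $0\le\theta<1$ and $0\le a<1-\theta^2$, define
$$\bar\rho=1-a/2-\sqrt{(a/2)^2+\theta^2}$$
and
\begin{equation}\label{rate}
I(\theta,a)=\inf_{0<\rho\le\bar\rho}\left[\rho+\frac{(g(\rho)-\theta)^2}{\rho}\right],
\qquad\text{where}\quad g(\rho)=\sqrt{(1-\rho)^2-a(1-\rho)} .
\end{equation}

\begin{theorem}[Mass in a moving set]\label{thm1}
Let $B\subset\R^d$ be a bounded Borel set with $|B|>0$, let $\ev$ be a unit vector, and put $B_t=B+\theta\sqrt{2\beta}\,t\,\ev$. If $0\le\theta<1$ and $0\le a<1-\theta^2$, then
$$\lim_{t\to\infty}\frac1t\log P\big(Z_t(B_t)<e^{\beta at}\big)=-\beta I(\theta,a).$$
\end{theorem}

\begin{remark}
The main theorem of \cite{Oz} is the case where $B$ is a ball and $\ev$ points toward its center ($\ev$ being arbitrary if the center is the origin). The proof below makes no use of these restrictions.
\end{remark}

The next statement is the second theorem of \cite{Oz}.

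\begin{theorem}[Mass outside an expanding ball]\label{thm2}
Put $\widehat B_t=B(0,\theta\sqrt{2\beta}\,t)$. If $0<\theta<1$ and $0\le a<1-\theta^2$, then
$$\lim_{t\to\infty}\frac1t\log P\big(Z_t(\widehat B_t^c)<e^{\beta at}\big)=-\beta\bar\rho .$$
\end{theorem}

\section{Preparations}\label{prep}

We begin with the classical law of the Yule process; see \cite{KT}.

\begin{proposition}[Law of the total mass]\label{yule}
For $s>0$ and $k=0,1,2,\dots$, we have $P(N_s>k)=(1-e^{-\beta s})^k$.
\end{proposition}

Summing geometric series gives $E[N_s]=e^{\beta s}$ and, for $0<v\le1$,
\begin{equation}\label{gf}
1-E\big[(1-v)^{N_s}\big]=\frac{v}{v+(1-v)e^{-\beta s}}\ \ge\ \frac{v}{v+e^{-\beta s}} .
\end{equation}

Throughout, $X$ is a standard Brownian motion in $\R^d$ started at the origin and independent of the BBM. Since motions and lifetimes are independent, under $P_x$ and given all the lifetimes, each particle alive at time $s$ has a position distributed as $x+X_s$. In particular,
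\begin{equation}\label{mean}
E_x[Z_s(A)]=e^{\beta s}P(x+X_s\in A).
\end{equation}

Fix $a\ge0$ and a Borel set $B\subseteq B(0,R)$ with $|B|>0$. For a time horizon $t$, put
$$\lambda=e^{-\beta at},\qquad u(s,x)=E_x\big[e^{-\lambda Z_s(B)}\big]\in(0,1].$$
We suppress the dependence of $u$ on $t$. By Markov's inequality,
\begin{equation}\label{laplace}
P_x\big(Z_t(B)<e^{\beta at}\big)\le e\,u(t,x).
\end{equation}

The first lemma says that $u$ can only increase if all particles are made to follow one common Brownian path up to time $\tau$.

\begin{lemma}[Comparison with one particle]\label{lem1}
If $\tau$ is a stopping time of the process $N$ and $\tau\le s$, then
$$u(s,x)\le E\big[u(s-\tau,x+X_\tau)^{N_\tau}\big].$$
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_{N_\tau}$ be the positions of the particles at time $\tau$, listed in genealogical order. The strong branching Markov property and the inequality of arithmetic and geometric means give
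$$u(s,x)=E_x\left[\prod_{i=1}^{N_\tau}u(s-\tau,Y_i)\right]
\le E_x\left[\frac1{N_\tau}\sum_{i=1}^{N_\tau}u(s-\tau,Y_i)^{N_\tau}\right].$$
Given all the lifetimes, $\tau$ and $N_\tau$ are constants and each $Y_i$ is distributed as $x+X_\tau$. So each $Y_i$ in the last sum may be replaced by $x+X_\tau$.
\end{proof}

By \eqref{mean}, the mean of $Z_s(B)$ under $P_x$ is roughly $\exp[\beta s-|x|^2/(2s)]$. The second lemma says that if this is exponentially larger than $e^{\beta at}$, then $1-u(s,x)$ is not exponentially small.

\begin{lemma}[Reaching the target]\label{lem2}
Let $b>a$. There is $t_0$ such that for all $t\ge t_0$, $0<s\le t$ and $x\in\R^d$,
$$\beta s-\frac{|x|^2}{2s}\ge\beta bt\qquad\Longrightarrow\qquad u(s,x)\le1-e^{-2\beta\sqrt t}.$$
\end{lemma}

\begin{proof}
Let $n=\lceil\sqrt t\,\rceil$ and $h=s/n\le\sqrt t$. Join $B$ to $x$ by the sets $D_j=B+jx/n$ for $0\le j<n$, and $D_n=\{x\}$. Put
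$$v_j=\inf_{y\in D_j}\big(1-u(jh,y)\big),$$
so that $v_0=1-e^{-\lambda}\ge\lambda/2$ and $v_n=1-u(s,x)$.

Let $0\le j<n$ and $y\in D_{j+1}$. Every point of $D_j$ is within distance $|x|/n+2R$ of $y$, so
$$P(y+X_h\in D_j)\ge p:=\frac{|B|}{(2\pi h)^{d/2}}\exp\left[-\frac{(|x|/n+2R)^2}{2h}\right].$$
By Lemma~\ref{lem1} with $\tau=h$, and the independence of $X$ and $N$,
$$1-u\big((j+1)h,y\big)\ge E\big[1-u(jh,y+X_h)^{N_h}\big]\ge p\,\Big(1-E\big[(1-v_j)^{N_h}\big]\Big).$$
Thus \eqref{gf} gives, inductively, $v_{j+1}\ge p\,v_j/(v_j+e^{-\beta h})>0$. With $m=pe^{\beta h}$, this reads
\begin{equation}\label{rec}
\frac1{v_{j+1}}\le\frac1p+\frac1m\cdot\frac1{v_j}.
\end{equation}

The hypothesis implies $s\ge bt$ and $|x|\le\sqrt{2\beta}\,s$. Hence, for $t\ge2$,
$$n\log m=\beta s-\frac{(|x|+2Rn)^2}{2s}+n\log\frac{|B|}{(2\pi h)^{d/2}}\ \ge\ \beta bt-C\sqrt t\,\log t,$$
where $C$ does not depend on $t$, $s$ or $x$. For large $t$ the right side exceeds $\beta at$, so $m^n\ge1/\lambda\ge1$. In particular $m\ge1$, that is, $1/p\le e^{\beta h}$. Iterating \eqref{rec}, we get for large $t$
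\[
\frac1{v_n}\le\frac np+\frac1{m^nv_0}\le ne^{\beta\sqrt t}+2\le e^{2\beta\sqrt t}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

Write $A_t=\{Z_t(B_t)<e^{\beta at}\}$ and $I=I(\theta,a)$. From the definitions, $0<\bar\rho\le1-a$, the function $g$ decreases on $[0,1-a]$, and $g(\bar\rho)=\theta$. Therefore $I\le\bar\rho\le1$, and
\begin{equation}\label{g}
g(\rho)\ge\theta,\qquad 1-\rho-\frac{g(\rho)^2}{1-\rho}=a\qquad\text{for }0<\rho<\bar\rho .
\end{equation}

\subsection{Proof of the lower bound}

Fix $0<\rho<\bar\rho$ and $q>g(\rho)$. Let $F_t$ be the event that at time $\rho t$ the initial particle has not yet branched and is within distance $1$ of $-(q-\theta)\sqrt{2\beta}\,t\,\ev$. From the Gaussian density,
$$P(F_t)=\exp\left[-\beta t\left(\rho+\frac{(q-\theta)^2}{\rho}\right)+o(t)\right].$$
On $F_t$ this particle is at distance at least $q\sqrt{2\beta}\,t-R-1$ from $B_t$. By \eqref{mean} and \eqref{g},
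$$E\big[Z_t(B_t)\mid F_t\big]\le\exp\left[\beta t\left(1-\rho-\frac{q^2}{1-\rho}\right)+o(t)\right]=o\big(e^{\beta at}\big).$$
Markov's inequality gives $P(A_t\mid F_t)\to1$, and so
$$\liminf_{t\to\infty}\frac1t\log P(A_t)\ge-\beta\left(\rho+\frac{(q-\theta)^2}{\rho}\right).$$
Let $q\downarrow g(\rho)$ and optimize over $0<\rho<\bar\rho$. The expression minimized in \eqref{rate} is continuous on $(0,\bar\rho]$, so the resulting bound is $-\beta I$.

\subsection{Proof of the upper bound}

It suffices to show that $P(A_t)\le e^{-\beta ct+o(t)}$ for each fixed $c$ with $0<c<I$.

\medskip
\noindent\underline{Step 1}: \emph{Points that can be reached at cost at most $c$.} Consider the closed Euclidean ball
$$K=\big\{(\rho,\xi)\in\R\times\R^d:\ \rho^2+|\xi|^2\le c\rho\big\}.$$
On $K$ we have $0\le\rho\le c<\bar\rho\le1$, so the function
$$G(\rho,\xi)=1-\rho-\frac{|\xi-\theta\ev|^2}{1-\rho}$$
is continuous there. We claim that $G>a$ on $K$. If $\rho=0$, then $\xi=0$ and $G=1-\theta^2>a$. If $\rho>0$, then
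$$\rho+\frac{|\xi|^2}{\rho}\le c<I\le\rho+\frac{(g(\rho)-\theta)^2}{\rho}.$$
By \eqref{g}, this gives $|\xi-\theta\ev|\le|\xi|+\theta<g(\rho)$, and then $G(\rho,\xi)>a$. Since $K$ is compact,
$$b:=\min_KG>a .$$

\noindent\underline{Step 2}: \emph{Stopping when the population is large.} Put $x_t=-\theta\sqrt{2\beta}\,t\,\ev$ and
$$k=\big\lceil e^{3\beta\sqrt t}\,\big\rceil,\qquad \tau=\inf\{s:N_s>k\},\qquad H=\beta\tau+\frac{|X_\tau|^2}{2\tau}.$$
Write $\tau=\rho t$ and $X_\tau=\sqrt{2\beta}\,t\,\xi$, so that $H=\beta t(\rho+|\xi|^2/\rho)$. On the event $\{H\le\beta ct\}$ we have $(\rho,\xi)\in K$. Hence $\tau<t$ and
$$\beta(t-\tau)-\frac{|x_t+X_\tau|^2}{2(t-\tau)}=\beta t\,G(\rho,\xi)\ge\beta bt .$$
On this event, for $t\ge t_0$, Lemma~\ref{lem2} gives
$$u(t-\tau,x_t+X_\tau)^{N_\tau}\le\big(1-e^{-2\beta\sqrt t}\big)^k\le\exp\big(-e^{\beta\sqrt t}\big).$$
By translation invariance, $P(A_t)=P_{x_t}(Z_t(B)<e^{\beta at})$. So \eqref{laplace} and Lemma~\ref{lem1}, applied at the stopping time $\min(\tau,t)$, yield
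\begin{equation}\label{main}
P(A_t)\le e\,u(t,x_t)\le e\,\exp\big(-e^{\beta\sqrt t}\big)+e\,P(H>\beta ct).
\end{equation}
The first term on the right decays faster than any exponential in $t$.

\medskip
\noindent\underline{Step 3}: \emph{The tail of $H$.} By Proposition~\ref{yule}, $P(\beta\tau\le r)=(1-e^{-r})^k$, so the density of $\beta\tau$ is at most $ke^{-r}$. The vector $X_\tau/\sqrt\tau$ is standard Gaussian and independent of $\tau$. Hence, for $t>1$,
$$E\big[e^{(1-1/t)H}\big]\le\int_0^\infty ke^{-r/t}\,dr\ \int_{\R^d}\frac{e^{-|z|^2/(2t)}}{(2\pi)^{d/2}}\,dz=k\,t^{1+d/2}.$$
By Markov's inequality,
$$P(H>\beta ct)\le k\,t^{1+d/2}e^{-\beta c(t-1)}=e^{-\beta ct+o(t)}.$$
Together with \eqref{main}, this proves Theorem~\ref{thm1}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

Write $\widehat A_t=\{Z_t(\widehat B_t^c)<e^{\beta at}\}$ and $r_t=\theta\sqrt{2\beta}\,t$. Since $\theta>0$, we have $\bar\rho<1$. The function $\varphi(\rho)=1-\rho-\theta^2/(1-\rho)$ is strictly decreasing on $[0,1)$, and $\varphi(\bar\rho)=a$.

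\subsection{Proof of the lower bound}

Fix $\bar\rho<\rho<1$. Let $F_t$ now be the event that at time $\rho t$ the initial particle has not yet branched and lies in $B(0,1)$. Then $P(F_t)=e^{-\beta\rho t+o(t)}$. By \eqref{mean} and the Gaussian tail bound,
$$E\big[Z_t(\widehat B_t^c)\mid F_t\big]\le e^{\beta(1-\rho)t}P\big(|X_{(1-\rho)t}|\ge r_t-1\big)\le e^{\beta\varphi(\rho)t+o(t)}=o\big(e^{\beta at}\big).$$
Thus $P(\widehat A_t\mid F_t)\to1$ and $P(\widehat A_t)\ge e^{-\beta\rho t+o(t)}$. Now let $\rho\downarrow\bar\rho$.

\subsection{Proof of the upper bound}

Fix $0<\rho<\bar\rho$ and $a<b<\varphi(\rho)$, and take $B=B(0,1)$ in the definition of $u$. From any $y\in\R^d$, move a distance $r_t+1$ radially outward (in any direction if $y=0$). The endpoint $z$ satisfies $B+z\subseteq\widehat B_t^c$. For $s=(1-\rho)t$ we have $\beta s-|y-z|^2/(2s)=\beta\varphi(\rho)t+O(1)$, uniformly in $y$. So for large $t$ and all $y$, Lemma~\ref{lem2} gives
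$$E_y\big[e^{-\lambda Z_s(\widehat B_t^c)}\big]\le u(s,y-z)\le1-\delta,\qquad\text{where }\delta=e^{-2\beta\sqrt t}.$$
By Markov's inequality, the branching property at time $\rho t$, and \eqref{gf},
$$P(\widehat A_t)\le e\,E\big[e^{-\lambda Z_t(\widehat B_t^c)}\big]\le e\,E\big[(1-\delta)^{N_{\rho t}}\big]\le\frac{e^{1-\beta\rho t}}{\delta}=e^{-\beta\rho t+o(t)}.$$
Letting $\rho\uparrow\bar\rho$ finishes the proof. \qed

\end{document}
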